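\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fb{\mathfrak{b}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\fs{\mathfrak{s}}
\def\fz{\mathfrak{z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\KK{\mathbf{K}}
\def\De{\Delta}
\def\Deb{\overline{\Delta}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\IC{\operatorname{IC}}
\def\ad{\operatorname{ad}}

\title{Commuting pairs and intertwining operators\\ for graded affine Hecke algebras}
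\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the graded affine Hecke algebra of any complex reductive group. Consider the $H$-module induced from any simple module $V$ over any parabolic subalgebra, and the standard intertwining operator $J$ defined on it. The module $V$ determines a pair of commuting nilpotent elements of a Levi subalgebra. We bound the orders of the poles of $J$, and the Loewy length of the induced module, by the dimensions of two varieties of extensions of this pair. In particular, we give an explicit determinant which clears all denominators of $J$, and a linear algebra condition which makes the induced module semisimple. Under a transversality condition we also find a simple quotient of the induced module and, for abelian nilradicals, the exact order of the pole. For $GL_n$ this proves cases of conjectures of Lapid--M\'{\i}nguez and of Droschl in which neither factor is rigid.
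\end{abstract}

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\fg$. Fix a Borel subgroup of $G$ and a maximal torus in it, with Lie algebra $\fh$ and Weyl group $W$. The \emph{graded affine Hecke algebra} $H$ is generated by the group ring $\CC W$ and the symmetric algebra $S(\fh^*)$, subject to the relations
\begin{equation}\label{rel}
s_\alpha f-s_\alpha(f)\,s_\alpha=\bigl(f-s_\alpha(f)\bigr)/\alpha
\end{equation}
for all simple roots $\alpha$ and all $f\in S(\fh^*)$. By the reduction theorems of \cite{L2}, these algebras control the Iwahori-spherical representations of split $p$-adic groups.

Take a standard parabolic subgroup $P=LU$ with Lie algebra $\fp=\fl\oplus\fu$. Let $\fu^-$ be the opposite nilradical, write $\fu^+=\fu$, and let $\fz$ be the centre of $\fl$. Denote by $H_L\subset H$ the subalgebra generated by $W_L$ and $S(\fh^*)$, and let $V$ be a simple $H_L$-module. For $\nu\in\fz$ let $V(\nu)$ be the pullback of $V$ through the automorphism which fixes $W_L$ and sends $f\in\fh^*$ to $f+f(\nu)$. Put
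\[
I(\nu)=H\otimes_{H_L}V(\nu).
\]
Let $w$ be the longest of the minimal length representatives for $W/W_L$. It carries $H_L$ onto another parabolic subalgebra. Transporting $V(\nu)$ to that subalgebra and inducing, we get an $H$-module $I'(\nu)$.

The elements $\Phi_\alpha=s_\alpha-\alpha^{-1}$ satisfy the braid relations, and also $\Phi_\alpha f=s_\alpha(f)\Phi_\alpha$ and $\Phi_\alpha^2=1-\alpha^{-2}$. The \emph{standard intertwining operator} is the $H$-linear map
\[
J(\nu):I(\nu)\to I'(\nu),\qquad 1\otimes v\mapsto\Phi_{w^{-1}}\otimes v .
\]
It is a rational function of $\nu$. The location and the orders of its poles govern the reducibility of $I(\nu)$.

For $G=GL_{l+m}$ and a tensor product $V$ of two evaluation modules, Nazarov \cite{N} computed eigenvalues of the trigonometric version of this operator and expressed them by mixed hook-lengths. All reducibility points in that case were found in \cite{LNT}. For two arbitrary simple modules in type $A$, Lapid and M\'{\i}nguez \cite{LM} conjectured that a simple submodule of the product is given by the generic extension \cite{AL} of modules over a preprojective algebra. Droschl \cite{D1} conjectured that the order of the pole is the dimension of a generic Hom space over that algebra. He proved that this dimension is an upper bound \cite{D2}, using mixed Hodge modules. He then proved both conjectures when one factor is rigid \cite{D3}; see also \cite{KKKO,LM2}.

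For other groups, bounds on the poles have been conjectured or proved for special $V$. See \cite{CS} for generic tempered representations and \cite{M} for Arthur packets of classical groups. In this article $G$, $P$ and $V$ are arbitrary.

Let $s\in\fh$ represent the central character of $V$. For any $\ad s$-stable subspace $\mathfrak a\subset\fg$ let $\mathfrak a_i$ be the eigenspace with eigenvalue $i$. Let $G_0$, $L_0$, $U_0$ be the centralizers of $s$. Put
\[
u_i=\dim\fu_i=\dim\fu^-_{-i}.
\]
By \cite{KL,L3} we have $V=V_L(s,x,\rho)$, where $x\in\fl_1$ and $\rho$ is an irreducible representation of the component group of the centralizer $Z$ of $x$ in $L_0$. This labelling is recalled in Section 2. Take a generic element $y$ of the vector space
\[
C=\{\,y\in\fl_{-1}\mid[x,y]=0\,\},
\]
which is the conormal space at $x$ to the orbit $O_L=L_0\,x$. For evaluation modules, $x$ and $y$ are the shifts along the rows and the columns of the Young diagrams; cf.\ \cite{G}. Define the two \emph{varieties of extensions}
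\begin{equation}\label{ext}
\E_\pm=\{\,(a,b)\in\fu^\pm_1\times\fu^\pm_{-1}\mid[\,x+a,\,y+b\,]=0\,\},\qquad d_\pm=\dim\E_\pm .
\end{equation}

Fix a cocharacter $\chi$ of the centre of $L$ with positive weights on $\fu$, and regard it also as an element of $\fz$. Let $k$ be the order of the pole of $J(z\chi)$ at $z=0$. Since $V$ can be replaced by any $V(\nu)$, nothing is lost by working at $\nu=0$. Our main results, Theorems \ref{Tpole} and \ref{Tloewy}, say that
\[
u_0-d_-\ \leqslant\ k\ \leqslant\ d_+-(u_1+u_{-1}-u_0),
\]
and that the Loewy length of $I(0)$ is at most
\[
1+d_++d_--u_1-u_{-1}.
\]
The variety $\E_+$ is defined by $u_0$ equations in $u_1+u_{-1}$ unknowns. So the upper bound for $k$ is its excess dimension. Linearizing the equations gives the following.

\begin{corollary}\label{C1}
{\rm(a)} Let $D(\nu)$ be the determinant of $\ad(s+\nu)$ on the common centralizer of $x$ and $y$ in $\fu^-$. Then $D(\nu)J(\nu)$ is a polynomial in $\nu\in\fz$.

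{\rm(b)} Let $h$ be the dimension of the middle cohomology of the complex
\begin{equation}\label{kos}
\fu_0\to\fu_1\oplus\fu_{-1}\to\fu_0,\qquad
g\mapsto([g,x],[g,y]),\quad(a,b)\mapsto[a,y]+[x,b].
\end{equation}
The Loewy length of $I(0)$ is at most $h+1$. If $h=0$, then $I(0)$ is semisimple and the leading Laurent coefficient of $J(z\chi)$ at $z=0$ is an isomorphism.
\end{corollary}

For instance, let $L=GL_l$ and let $G$ be $Sp_{2l}$ or $SO_{2l}$. The centralizer in (a) is then the space of symmetric, respectively alternating, bilinear forms on $\CC^l$ for which both $x$ and $y$ are skew-adjoint. If the orbit $O_L$ is open, then $y=0$ and part (a) is the counterpart for $H$ of the holomorphy conjecture of \cite{CS}. For a maximal parabolic subgroup of $GL_n$ the corollary follows from \cite{D2}.

In Section 4 we go in the opposite direction. Suppose that $\rho$ is trivial and that a generic extension satisfies the transversality condition \eqref{clean}. We show that the extension then gives the parameter of a simple quotient of $I(0)$, see Theorem \ref{Tquot}. If moreover $\fu$ is abelian, the upper bound for $k$ is attained, see Theorem \ref{Texact}. We have not been able to remove the condition \eqref{clean}. Thus the conjectures of \cite{LM,D1} are proved here for the pairs which satisfy it, and not in general.

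The realization of induced modules in Section 2 goes back to the induction theorem of \cite{KL}. Vanishing cycles along generic conormal vectors were brought into this subject in \cite{V}. The relation between intertwining operators and hyperbolic localization is due to \cite{FH,D2}. The auxiliary linear variables of Section 3 are borrowed from dimensional reduction in Donaldson--Thomas theory \cite{Da}. They allow us to avoid Hodge modules and the hard Lefschetz theorem, and to treat nilradicals of any nilpotency class.

\section{Induced modules for the algebra $H$}

In this section we express the number $k$ through an intersection form. Sheaves have complex coefficients, homology means Borel--Moore homology, $\omega$ denotes a dualizing complex, and $\DD$ is Verdier duality.

Let $\mu:\widetilde\N\to\N$ be the Springer resolution. Thus $\widetilde\N$ consists of the pairs $(X,\fb)$ where $\fb$ is a Borel subalgebra and $X\in\fb$ is nilpotent. The group $G\times\CC^*$ acts on it, with $t\in\CC^*$ multiplying $X$ by $t^{-1}$. Put $\KK=\mu_*\omega$. We will use two known facts.
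\begin{itemize}
\item[(i)] The equivariant Ext algebra of $\KK$ is obtained from $H$ by multiplying the right hand side of \eqref{rel} by the equivariant parameter of $\CC^*$. Its part of degree zero is $\CC W$, and $\fh^*$ acts by the Chern classes of line bundles on the flag variety \cite{L1,L3}.
\item[(ii)] With the perverse normalization, $\KK$ is the parabolic induction of its counterpart $\KK_L$, and the induction functor yields the embedding $H_L\subset H$. The right adjoint functor $\Res$, which is the $!$-restriction to $\fp$ followed by the direct image to $\fl$, takes $\KK$ to a sum of direct summands of $\KK_L$ \cite{BM,S}.
\end{itemize}

Let $T_s\subset G\times\CC^*$ be the smallest torus whose Lie algebra contains $(s,1)$. Let $T=\CC^*$ act through $\chi$, so that $H_T^*(\mathrm{pt})=\CC[z]$. Make $R=\CC[[z]]$ an algebra over $H^*_{T_s\times T}(\mathrm{pt})$ by evaluation at $((s,1),z)$. Every character which is non-trivial on $T_s$ then becomes a unit of $R$.

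On the $T_s$-fixed points, $\mu$ gives a proper map $\pi:\widetilde E\to E=\fg_1$ with $\widetilde E$ smooth. By the decomposition theorem we have a $G_0$-equivariant decomposition
\begin{equation}\label{dec}
K=\pi_*\omega=\bigoplus_\Q V_\Q\otimes\Q ,
\end{equation}
where the $\Q$ are simple perverse sheaves and the $V_\Q$ are graded vector spaces. By the localization theorem, the natural morphism from $K$ to the $!$-restriction of $\KK$ becomes invertible over $R$. Hence (i) gives a homomorphism
\[
H\to\A\otimes_{\CC[z]}R,\qquad\A=\Ext_T^*(K,K).
\]
Two more known facts will be needed.
\begin{itemize}
\item[(iii)] The resulting homomorphism from $H$ to the non-equivariant algebra $\Ext^*(K,K)$ is surjective. The spaces $V_\Q$ are the simple $H$-modules with central character $s$. For every orbit $O\subset E$, the sheaf $\IC(O)$ with constant coefficients occurs in \eqref{dec}. See \cite{L3}, and \cite[Chapter 8]{CG} for the affine version.
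\item[(iv)] The fibres of $\pi$ have no odd homology \cite{DLP}.
\end{itemize}
If $\Q$ corresponds to the orbit of $X$ and to a representation $\rho$ of the component group of its centralizer, we write $V_\Q=V_G(s,X,\rho)$. The same constructions for $L$ give $\pi_L$, $K_L$ and $V_L(s,x,\rho)$.

Put $\B=\pi_L^{-1}(x)$ and $\De_L=H_*(\B)$. This is an $H_L$-module with a commuting action of $Z$. Since $T$ is central in $L$, the $H_L$-module $H_*^T(\B)\otimes R=\De_L\otimes R$ is the twist of $\De_L$ by $z\chi$. Further, put $S^\pm=x+\fu_1^\pm$. For any $T$-equivariant complex $\F$ on $E$, let $\De^\pm(\F)$ be its equivariant cohomology with supports in $S^\pm$. In particular, put
\[
\De^\pm=\De^\pm(K)=H_*^T\bigl(\pi^{-1}(S^\pm)\bigr).
\]
The condition $\fb\subset\fp$ defines a closed subvariety of $\pi^{-1}(S^+)$ isomorphic to $\B\times\fu_1$. It gives a $Z$-equivariant map $\iota:\De_L[z]\to\De^+$. Write $\Ind$ for the functor $H\otimes_{H_L}$.

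\begin{proposition}\label{Pind}
The map $\iota$ extends to an isomorphism of $H$-modules $\Ind(\De_L\otimes R)\to\De^+\otimes R$.
\end{proposition}

\begin{proof}
By adjunction, $\operatorname{Hom}(\KK_L,\Res\KK)=\CC W$. The algebra $\operatorname{End}\KK_L=\CC W_L$ is semisimple. So by (ii) the evaluation morphism
\[
\CC W\otimes_{\CC W_L}\KK_L\to\Res\KK
\]
is an isomorphism. The element $1\in\CC W$ corresponds to the unit of adjunction. That morphism is $H_L$-linear, and it comes from the closed embedding of the locus $\fb\subset\fp$.

Take the $T_s\times T$-equivariant cohomology of the costalks at $x$. We find that the equivariant homology of $\mu^{-1}(x+\fu)$ is induced from that of $\mu_L^{-1}(x)\times\fu$. Now tensor with $R$ and pass to the $T_s$-fixed points. Replacing the factor $\fu$ by $\fu_1$ only introduces the Euler class of $\fu/\fu_1$, which is a unit of $R$.
\end{proof}

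Choose a complement $\fs$ to $[\fl_0,x]$ in $\fl_1$. Let $S_L$ be the open part of $x+\fs$ where this affine space is transversal to the $L_0$-orbits. The smooth $T$-stable variety
\[
E'=S_L+\fu_1+\fu_1^-
\]
contains $S^\pm$ and is transversal to all $G_0$-orbits. From now on we restrict our sheaves to $E'$, and shift each $\Q$ so that it stays perverse. On $\De^\pm(\Q)$ this only lowers the degrees by $\dim O_L$.

The variety $\pi_L^{-1}(S_L)$ is smooth. Let $\langle\ ,\ \rangle_L$ be the intersection form which it defines on $\De_L$. This form corresponds to the map from the costalk to the stalk of $K_L|_{S_L}$ at $x$. If a simple summand of $K_L$ has support larger than $\overline{O}_L$, then on $S_L$ its costalk lies in positive degrees and its stalk in negative degrees. Therefore the radical $\De_L'$ of the form is the sum of the costalks of these summands. It is an $H_L\times Z$-submodule, and
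\begin{equation}\label{quo}
\Deb_L=\De_L/\De_L'=\bigoplus_\rho V_L(s,x,\rho)\otimes\rho .
\end{equation}
The form pairs the summand for $\rho$ only with the summand for the dual of $\rho$.

The variety $\pi^{-1}(E')$ is also smooth, and $S^+\cap S^-=\{x\}$. So we have an equivariant intersection pairing
\[
\langle\ ,\ \rangle:\De^+\times\De^-\to\CC[z].
\]
Use \eqref{dec} in the first argument and the dual decomposition in the second. The pairing is then a sum of copies of the cup products $\De^+(\Q)\times\De^-(\DD\Q)\to\CC[z]$. These preserve degrees, with $\deg z=2$. Every element of $\A$ has an adjoint in $\A$, namely its Verdier dual.

After inverting $z$, both spaces $\De^\pm(\F)$ are identified with the equivariant costalk of $\F$ at $x$. Our pairing then becomes a symmetric form on $\De^+[z^{-1}]=\De^-[z^{-1}]$.

\begin{lemma}\label{Lrank}
The $\CC[z]$-modules $\De^\pm$ are free. At $z=0$ the pairing between them has rank at least $|W/W_L|\cdot\dim\Deb_L$.
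\end{lemma}

\begin{proof}
The $T$-fixed locus of $\pi^{-1}(E')$ is a disjoint union of copies $F_c$ of $\pi_L^{-1}(S_L)$, one for each $P$-orbit $c$ in the flag variety. Let $F_c^+$ and $F_c^-$ be the attracting and the repelling sets. They lie over the orbits of $P$ and of the opposite parabolic subgroup, respectively. Number the orbits compatibly with the Bruhat order. Then the union of the $F_{c'}^+$ with $c'\leqslant c$ is closed, and so is the union of the $F^-_{c'}$ with $c'\geqslant c$. The set $F_c^+$ meets $F_{c'}^-$ only when $c'\leqslant c$, and it meets $F_c^-$ transversally along $F_c$.

The variety $\pi^{-1}(S^\pm)$ is the union of the affine bundles $F_c^\pm$ restricted to the copies of $\B$. By (iv) the corresponding long exact sequences break into short ones. Hence $\De^\pm$ is free, and at $z=0$ it is filtered by $|W/W_L|$ copies of $\De_L$. The pairing is block triangular for these filtrations, with $\langle\ ,\ \rangle_L$ in every diagonal block.
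\end{proof}

\begin{proposition}\label{Pform}
{\rm(a)} If $\langle\De^+,\iota\De_L\rangle\subset z^n\,\CC[z]$, then $k\leqslant u_0-u_1-n$.

{\rm(b)} If $\rho$ is trivial, then $\langle\De^+,\iota\De_L^Z\rangle\subset z^{u_0-u_1-k}\,\CC[z]$.
\end{proposition}

\begin{proof}
Over $\CC((z))$, every generalized $S(\fh^*)$-weight of $I(z\chi)$ is a $W$-conjugate of $s+z\chi$. The stabilizer of $\chi$ in $W$ is $W_L$. So $1\otimes V$ is the sum of those generalized weight spaces for which the coefficient of $z$ is $\chi$. Let $\theta_V$ be the projection to $1\otimes V$ along the other ones.

Let $t:I'(z\chi)\to V(z\chi)$ be the coefficient of the longest coset representative $w^{-1}$. It is $S(\fh^*)$-linear, and $tJ$ is the identity on $1\otimes V$. Hence $tJ=\theta_V$. The operator $J$ commutes with $W$, and every coefficient of a vector in $I'(z\chi)$ is the value of $t$ on a $W$-translate of that vector. Therefore $k$ is also the order of the pole of $\theta_V$.

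Define the projection $\theta$ of $\Ind(\De_L\otimes R)[z^{-1}]$ in the same way. It induces $\theta_V$ for each summand $V$ of \eqref{quo}. Since $\fh^*$ acts by Chern classes, Proposition \ref{Pind} identifies $\theta$ with the projection of $\De^+[z^{-1}]$ to the contribution of the fixed set $F_1$ on which $\fb\subset\fp$. The contributions of the other fixed sets are orthogonal to the image of $\iota$, because the supports are disjoint.

The submanifold $F_1^+=F_1\times\fu_1$ is a fibre of the projection to $G_0/(G_0\cap P)$. Its normal bundle is thus trivial, with fibre $\fu_0^-$. The self-intersection formula and integration over $\fu_1$ give, for a non-zero constant $c$,
\[
\langle\beta,\iota\gamma\rangle=c\,z^{u_0-u_1}\langle\theta\beta,\gamma\rangle_L
\qquad\text{for all }\beta\in\De^+,\ \gamma\in\De_L.
\]
Both assertions follow, as the form $\langle\ ,\ \rangle_L$ is non-degenerate on \eqref{quo}.
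\end{proof}

\section{Poles of the operator $J$}

In this section we need only one genericity property of $y$. The point $(x,y)$ must not lie in the closure of the conormal bundle of any $L_0$-orbit other than $O_L$. There are finitely many orbits, and their conormal bundles all have the same dimension. So this property holds on a dense open subset of $C$.

Let $\kappa$ be a non-degenerate invariant symmetric form on $\fg$. Put $Y=\fu_{-1}$, and define a function on $E'\times Y$ by
\[
F(X,b)=\kappa(X,\,y+b).
\]
It is $T$-invariant. We have $\kappa(x,y)=\kappa([s,x],y)=\kappa(s,[x,y])=0$, so $F$ vanishes on $S^+\times Y$ and on $S^-\times\{0\}$. Put $o=(x,0)$. We identify $\E_+$ with its translate by $o$, which lies in $S^+\times Y$.

For a $T$-equivariant complex $\F$ on $E'$, consider the vanishing cycles
\[
\varphi(\F)=\varphi_F(\F\boxtimes\CC_Y),
\]
where $\varphi_F$ is normalized so as to preserve perversity. Let $M(\F)$ be the equivariant cohomology of the stalk of $\varphi(\F)$ at $o$. A class with support in $F^{-1}(0)$ defines a class of the vanishing cycles with the same support. Applying this to $\alpha\boxtimes1$ for $\alpha\in\De^+(\F)$, we obtain a map
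\[
m:\De^+(\F)\to M(\F).
\]
It preserves degrees and is natural in $\F$. In particular, for $\F=K$ it is $\A$-linear.

We will use one standard computation. Consider the function $\sum p_iq_i$, where the $p_i$ and $q_i$ are part of a system of coordinates on a manifold. The vanishing cycles of the constant sheaf then form a shifted constant sheaf of rank one on $\{p=q=0\}$. The class of the submanifold $\{p=0\}$ generates it. See for instance \cite[Appendix A]{Da}.

The next three lemmas also hold without equivariance, with the same proofs.

\begin{lemma}\label{Lsupp}
Let $\Q$ come from a simple $G_0$-equivariant perverse sheaf on $E$. Near $o$, the complex $\varphi(\Q)$ is supported on $\E_+$. We have $M^j(\Q)=0$ for $j<u_{-1}-d_+$.
\end{lemma}

\begin{proof}
At a point $(X,b)$ of the support, $dF$ belongs to the singular support of $\Q\boxtimes\CC_Y$; see \cite[Section 8.6]{KS}. The derivative along $Y$ must vanish, which means that $X\in\fp_1$. The singular support of an equivariant sheaf on $E$ consists of commuting pairs in $\fg_1\times\fg_{-1}$, and the restriction to $E'$ is non-characteristic. The conormal space of $E'$ is $\fl_{-1}\cap\fs^\perp$. Hence
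\[
[X,\,y+y'+b\,]=0\quad\text{for some }y'\in\fl_{-1}\cap\fs^\perp .
\]
Let $X_L\in S_L$ be the Levi component of $X$. Then $[X_L,y+y']=0$. The map $\ad x$ is injective on $\fl_{-1}\cap\fs^\perp$, so $y'$ tends to $0$ as $X_L$ tends to $x$. By the choice of $y$, for $X$ close to $x$ we get $X_L\in O_L\cap S_L$, and therefore $X_L=x$. Then $y'=0$ and $(X,b)\in\E_+$.

The complex $\varphi(\Q)[u_{-1}]$ is perverse \cite[Section 10.3]{KS}, and near $o$ its support has dimension at most $d_+$. So its stalk at $o$ vanishes in degrees below $-d_+$. The same is then true for the equivariant cohomology of the stalk.
\end{proof}

\begin{lemma}\label{Lorth}
If $\alpha\in\De^+(\F)$ and $m(\alpha)=0$, then $\langle\alpha,\beta\rangle=0$ for all $\beta\in\De^-(\DD\F)$.
\end{lemma}

\begin{proof}
By duality, $\beta$ is a morphism from $\F$ to a shift of $\omega_{S^-}$. It takes $\alpha$ to the element
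\[
\langle\alpha,\beta\rangle\in\De^+(\omega_{S^-})=H_*^T(\{x\})=\CC[z].
\]
By naturality, it suffices to show that $m$ is injective for the complex $\omega_{S^-}$. On $S^-\times Y$ the function $F$ is the non-degenerate pairing between $\fu_1^-$ and $Y$. By the standard computation, $M(\omega_{S^-})$ is freely generated over $\CC[z]$ by the class of $\{x\}\times Y$. That class is $m(1)$.
\end{proof}

\begin{lemma}\label{Lrad}
We have $m(\iota\gamma)=0$ for every $\gamma\in\De_L'$.
\end{lemma}

\begin{proof}
Let $i$ be the embedding of $S_L+\fu_1$ into $E'$, and let $q$ be its projection to $S_L$. The map $\iota$ is the pullback by $q$, followed by the map induced by a morphism $i_*q^*K_L[2u_1]\to K$. So it suffices to show that $m$ kills $q^*\gamma$.

On $(S_L+\fu_1)\times Y$ the function $F$ is the pullback of the function $f=\kappa(\,\cdot\,,y)$ on $S_L$. By smooth base change, we have to show that $\gamma$ maps to zero in the stalk of $\varphi_f K_L$ at $x$. Take any simple summand of $K_L$, made perverse on $S_L$. As in Lemma \ref{Lsupp}, near $x$ its vanishing cycles are supported at $x$. They are perverse, so their stalk lies in degree zero. But $\gamma$ is a sum of costalk classes of such summands which have positive degrees.
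\end{proof}

\begin{proposition}\label{Pker}
The map $m$ vanishes on $\Ind(\De_L'\otimes R)$. At $z=0$, the submodule $\Ind\De_L'$ coincides with the kernel of the non-equivariant map $m$, and with the left radical of the pairing. After inverting $z$, the radical of the form is $\Ind(\De_L'\otimes R)[z^{-1}]$.
\end{proposition}

\begin{proof}
The kernel of $m$ is an $H$-submodule, so the first assertion follows from Lemma \ref{Lrad}. By Lemma \ref{Lorth} this kernel lies in the radical. By Lemma \ref{Lrank} the radical has codimension at least $\dim\Ind\Deb_L$, both at $z=0$ and after inverting $z$. Hence the inclusions are equalities.
\end{proof}

\begin{theorem}\label{Tpole}
For any $G$, $P$ and $V$, the order $k$ of the pole of $J(z\chi)$ at $z=0$ satisfies
\[
u_0-d_-\ \leqslant\ k\ \leqslant\ d_++u_0-u_1-u_{-1}.
\]
\end{theorem}

\begin{proof}
Put $n=u_{-1}-d_+$. By Lemmas \ref{Lsupp} and \ref{Lorth}, any class in $\De^+(\Q)$ of degree less than $n$ is orthogonal to $\De^-(\DD\Q)$. It is therefore orthogonal to $\De^+(\DD\Q)$ as well. The same holds with $\Q$ and $\DD\Q$ exchanged. Two classes of degrees at least $n$ pair to a multiple of $z^n$. Thus
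\[
\langle\De^+,\De^+\rangle\subset z^n\,\CC[z],
\]
and Proposition \ref{Pform}(a) gives the upper bound.

Let $J'(\nu):I'(\nu)\to I(\nu)$ be the standard intertwining operator in the reverse direction, and let $k'$ be the order of its pole. Its data are conjugate under $w$ to those of $V$ and the opposite parabolic subgroup. So $k'\leqslant d_-+u_0-u_1-u_{-1}$. The relations $\Phi_\alpha^2=1-\alpha^{-2}$ give
\begin{equation}\label{mu}
J'(z\chi)\,J(z\chi)=\prod_\alpha\bigl(1-\alpha(s+z\chi)^{-2}\bigr),
\end{equation}
where $\alpha$ ranges over the roots of $\fu$. The right hand side is a unit of $R$ times $z^{u_1+u_{-1}-2u_0}$. Hence $k+k'\geqslant2u_0-u_1-u_{-1}$, and the lower bound follows.
\end{proof}

Comparing the two bounds, we see that the number
\[
d=d_++d_--u_1-u_{-1}
\]
is non-negative.

\begin{theorem}\label{Tloewy}
The Loewy length of $I(0)$ is at most $d+1$. If $d=0$, then $I(0)$ is semisimple, $k=u_0-d_-$, and the value of $z^kJ(z\chi)$ at $z=0$ is an isomorphism.
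\end{theorem}

\begin{proof}
Let $\Deb(\Q)$ be the quotient of $\De^+(\Q)/z\De^+(\Q)$ by the radical of its pairing with $\De^-(\DD\Q)$. By Proposition \ref{Pker},
\begin{equation}\label{gr}
\Ind\Deb_L=\bigoplus_\Q V_\Q\otimes\Deb(\Q).
\end{equation}
Suppose that $\Deb(\Q)$ is non-zero in degree $j$. Lemmas \ref{Lsupp} and \ref{Lorth} give $j\geqslant u_{-1}-d_+$. A class of degree $j$ pairs with classes of degree $-j$, so the same lemmas for the opposite parabolic subgroup give $-j\geqslant u_1-d_-$. Hence $j$ takes at most $d+1$ values.

Now $\Ext^*(K,K)$ is the sum of the spaces $\operatorname{Hom}(V_\Q,V_{\Q'})\otimes\Ext^i(\Q,\Q')$ with $i\geqslant0$. Such a space raises $j$ by $i$, and for $i=0$ it vanishes unless $\Q=\Q'$. So the decreasing filtration of \eqref{gr} by $j$ consists of $H$-submodules. By (iii) its layers are sums of the simple modules $V_\Q$. The module $I(0)$ is a direct summand of \eqref{gr}, which proves the first assertion.

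If $d=0$, the bounds of Theorem \ref{Tpole} coincide, for $k$ as well as for $k'$. Then $k+k'=2u_0-u_1-u_{-1}$. By \eqref{mu}, the product of the leading coefficients of $J'$ and $J$ is a non-zero scalar.
\end{proof}

Let us now derive Corollary \ref{C1}. The torus $T$ contracts $\E_\pm$ to the origin, so $d_\pm$ does not exceed the dimension of the tangent space there. For $\E_+$ that space is contained in the kernel of the second map in \eqref{kos}. Hence $k$ is at most the dimension of the cokernel of this map. By means of $\kappa$, the cokernel is dual to the centralizer of $x$ and $y$ in $\fu_0^-$. Its dimension is therefore the order of vanishing of $D(z\chi)$ at $z=0$.

The same argument applies to every twist $V(\nu)$, with the same $x$ and $y$. So $D(\nu)J(\nu)$ is regular on every line parallel to $\chi$. Its possible poles lie on the hyperplanes $\alpha(s+\nu)=0$, where $\alpha$ is a root of $\fu$. These hyperplanes are transversal to $\chi$, and part (a) follows.

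The solutions of the linearized equations of $\E_-$ form the annihilator of the image of the first map in \eqref{kos}, for the natural pairing between $\fu_1\oplus\fu_{-1}$ and $\fu_1^-\oplus\fu^-_{-1}$. Therefore $d\leqslant h$, and part (b) follows from Theorem \ref{Tloewy}. \qed

\medskip
\noindent\textit{Remark.} If $\fu$ is abelian, the equations \eqref{ext} are linear and $d=h$. Otherwise the theorems can be sharper than the corollary. Take the Borel subgroup of $GL_3$ and $s=\operatorname{diag}(0,1,0)$. Then $u_0=u_1=u_{-1}=1$ and $h=2$, while each of $\E_\pm$ is a union of two lines. So $k=0$ and $I(0)$ is semisimple.

\section{Quotients of the induced module}

From now on $\rho$ is trivial, so that $V=V_L(s,x,1)$. This is no restriction when $L$ is a product of general linear groups. By \eqref{quo} and \eqref{gr},
\begin{equation}\label{inv}
I(0)=\bigoplus_\Q V_\Q\otimes\Deb(\Q)^Z .
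\end{equation}
We will produce elements of this space from algebraic cycles.

\begin{lemma}\label{Lcyc}
Let $\Sigma\subset S^+$ be an irreducible closed subvariety, stable under the identity component of $Z$. Let $O$ be the $G_0$-orbit which contains its generic points, and put $\Q=\IC(O)$. There is a $Z$-invariant class $\alpha_\Sigma\in\De^+(\Q)$ of degree
\[
\dim O-\dim O_L-2\dim\Sigma
\]
which near a generic point of $\Sigma$ is the fundamental class of $\Sigma$.
\end{lemma}

\begin{proof}
Take a $G_0$-equivariant resolution of singularities of $\overline O$ which is an isomorphism over $O$. The closure of $Z\Sigma\cap O$ in the resolution is a $Z$-stable cycle lying over $S^+$. Note that $\chi(T)\subset Z$. By the decomposition theorem, a shift of $\Q$ is an equivariant direct summand of the direct image of the dualizing complex of the resolution. Project the class of the cycle to this summand.
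\end{proof}

Now let $y$ vary, and consider the variety of all pairs
\[
(X,\zeta)\in S^+\times\fp_{-1}\quad\text{with}\quad[X,\zeta]=0.
\]
Taking the Levi component of $\zeta$ maps it to $C$, and the fibre over $y$ is $\E_+$. Take an irreducible component $\E$ of this variety which dominates $C$, and put $e=\dim\E-\dim C$. Then $e\leqslant d_+$, with equality for at least one component.

Let $\Sigma$ be the closure of the image of $\E$ in $S^+$. Let $X\in\Sigma$ be a generic point and $O$ its orbit. We say that $\E$ is \emph{clean} if
\begin{equation}\label{clean}
T_X\Sigma=\fu_1\cap[\fg_0,X].
\end{equation}
In other words, the manifolds $S^+$ and $O$ intersect cleanly at $X$.

The fibre of $\E$ over $X$ is the annihilator of $\fu_1+[\fg_0,X]$ in $\fg_{-1}$. We also have $\dim E=\dim O_L+\dim C+u_1+u_{-1}$. Hence
\begin{equation}\label{dim}
e=\dim\Sigma+\dim\bigl(\fu_1\cap[\fg_0,X]\bigr)-\dim O+\dim O_L+u_{-1}.
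\end{equation}
Denote centralizers by superscripts. The same count shows that \eqref{clean} is equivalent to the equality
\[
2\dim\fp_{-1}^X=\dim\fg_{-1}^X+\dim\fl_{-1}^{\,x}+e-u_1.
\]
When $\fu$ is abelian, this can be tested by linear algebra at one generic point.

\begin{theorem}\label{Tquot}
If $\E$ is clean, then $V_G(s,X,1)$ is a composition factor of $I(0)$. If moreover $e=d_+$, it is a quotient of $I(0)$.
\end{theorem}

\begin{proof}
Put $\Q=\IC(O)$ and $\alpha=\alpha_\Sigma$. By \eqref{clean} and \eqref{dim}, the degree of $\alpha$ is $u_{-1}-e$. We will show that the non-equivariant class $m(\alpha)$ is non-zero for generic $y$. Then $\alpha$ is non-zero in $\Deb(\Q)^Z$ by Proposition \ref{Pker}, so $V_\Q$ occurs in \eqref{inv}. If $e=d_+$, it occurs in the lowest possible degree. That layer of the filtration from the proof of Theorem \ref{Tloewy} is a semisimple quotient of $I(0)$.

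Let $\Sigma^\circ\subset\Sigma\cap O$ be a smooth dense open subset on which \eqref{clean} holds and $\alpha$ is the fundamental class. Near $\Sigma^\circ$, the sheaf $\Q$ is a shifted constant sheaf on the manifold $O'=O\cap E'$. The function $F$ vanishes on the submanifold $\Sigma^\circ\times Y$ of $O'\times Y$. Its normal derivative at $(X,b)$ is the functional
\begin{equation}\label{nor}
\kappa(\,\cdot\,,\,y+b)\ \in\ (T_XO'/T_X\Sigma)^*.
\end{equation}

As $(y,b)$ ranges over $C\times Y$, the functional $\kappa(\,\cdot\,,y+b)$ ranges over all functionals on the tangent space of $E'$ which vanish on $\fu_1$. By \eqref{clean} we have $T_XO'\cap\fu_1=T_X\Sigma$. Therefore \eqref{nor}, as a section of a vector bundle over $C\times\Sigma^\circ\times Y$, is transversal to the zero section.

This section vanishes if and only if $[X,y+y'+b]=0$ for some $y'\in\fl_{-1}\cap\fs^\perp$. The Levi component of this equation forces $y'=0$. So the zero locus is the part of $\E$ over $\Sigma^\circ$, which dominates $C$. By generic smoothness, for generic $y$ the section \eqref{nor} has zeroes on $\Sigma^\circ\times Y$ and is transversal at each of them.

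Near such a zero, let $p_i$ be local equations of $\Sigma^\circ\times Y$ in $O'\times Y$, and write $F=\sum p_iq_i$. Transversality means that the $p_i$ and $q_i$ are part of a system of coordinates. By the standard computation of Section 3, there $\varphi(\Q)$ has rank one and is generated by the class of $\alpha\boxtimes1$. Hence this class is non-zero in the cohomology of $S^+\times Y$ with coefficients in $\varphi(\Q)$. The torus $T$ contracts $S^+\times Y$ to $o$, so that cohomology is the stalk at $o$. Thus $m(\alpha)\neq0$.
\end{proof}

Suppose that $\E_+$ is smooth for generic $y$. This is always so when $\fu$ is abelian. Being contracted to a point, $\E_+$ is then irreducible. So there is only one dominant component $\E$, and $e=d_+$.

\begin{theorem}\label{Texact}
If $\E_+$ is smooth and $\E$ is clean, then $k=d_++u_0-u_1-u_{-1}$. For abelian $\fu$, this is the dimension of the centralizer of $x$ and $y$ in $\fu_0^-$.
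\end{theorem}

\begin{proof}
Keep $\Q$ and $\alpha$ as above, and put $n=u_{-1}-d_+$. By Lemma \ref{Lsupp}, on a $T$-stable neighbourhood of $S^+\times Y$ the perverse sheaf $\varphi(\Q)[u_{-1}]$ is supported on $\E_+$. By the previous proof it has generic rank one, and $\alpha$ defines a morphism
\[
\CC_{\E_+}[d_+]\to\varphi(\Q)[u_{-1}]
\]
which is generically an isomorphism. Both perverse sheaves are self-dual, so there is such a morphism in the reverse direction too. It is $T$-equivariant because $T$ is connected. The composition is a non-zero scalar, and we may take it to be $1$.

The reverse morphism gives a $\CC[z]$-linear map $\lambda:M(\Q)\to\CC[z]$ with $\lambda(m(\alpha))=1$. On a class with support $\{o\}$, the value of $\lambda$ is a multiple of the Euler class of the tangent space of $\E_+$. So that value lies in $z^{d_+}\CC[z]$.

Extend $m$ to $\De^+(\Q)[z^{-1}]=\De^-(\Q)[z^{-1}]$, and take $\beta\in\De^-(\Q)$. Let $[0]$ be the class of the origin in $Y$. Then $\beta\boxtimes[0]$ is supported on $S^-\times\{0\}$. This set lies in $F^{-1}(0)$ and meets $\E_+$ only at $o$. So $\beta\boxtimes[0]$ defines an element of $M(\Q)$ with support $\{o\}$. After inverting $z$, this element is $m(\beta)$ times the Euler class of $Y$; indeed, this is clear when $\beta$ comes from the costalk at $x$. Therefore
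\begin{equation}\label{lat}
\lambda\bigl(m(\De^-(\Q))\bigr)\subset z^{-n}\,\CC[z].
\end{equation}

Regard $\Q$ as a direct summand of $K$, extend $\lambda$ by zero to the complementary summand, and work over $R$. Suppose that $k$ is smaller than stated. By Proposition \ref{Pform}(b),
\[
\langle\De^+,\iota\De_L^Z\rangle\subset z^{n+1}R.
\]
The class $\alpha$ is $Z$-invariant, so by Proposition \ref{Pind} it belongs to the $\A\otimes R$-module generated by $\iota\De_L^Z$. Elements of $\A$ have adjoints in $\A$. Hence $z^{-n-1}\alpha$ pairs with $\De^+$ into $R$.

By Proposition \ref{Pker} and Nakayama's lemma, $\De^-\otimes R$ maps onto the $R$-dual of $\Ind(\Deb_L\otimes R)$. So $z^{-n-1}\alpha$ differs from an element of $\De^-\otimes R$ by an element of the radical of the form. By the same proposition, $m$ vanishes on that radical. Now \eqref{lat} gives $z^{-n-1}\in z^{-n}R$, which is a contradiction.
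\end{proof}

Here are two situations where \eqref{clean} holds automatically. The first is when $U_0\,x$ is dense in $\Sigma$, because $\fu_1\cap[\fg_0,x]=[\fu_0,x]$. Thus $V_G(s,x,1)$ is a quotient of $I(0)$ whenever $x+a\in U_0\,x$ for all $(a,b)\in\E_+$. The second is when $x=0$ and $\fu$ is abelian. Then $\fu_1\cap[\fg_0,X]=[\fl_0,X]$, and $\Sigma$ is stable under $L_0$.

When $O_L$ is open, a quotient can be found without \eqref{clean}. This case includes the principal series in every Weyl chamber.

\begin{proposition}\label{Popen}
Suppose that $O_L$ is open in $\fl_1$. Among the orbits which meet $S^+$, let $O=G_0X$ be one for which $2\dim(O\cap S^+)-\dim O$ is maximal. Then $V_G(s,X,1)$ is a quotient of $I(0)$.
\end{proposition}

\begin{proof}
Here $S_L$ is a point, so $\De_L'=0$ and $\Deb(\Q)=\De^+(\Q)/z\De^+(\Q)$. The $!$-restriction of a perverse sheaf on $E$ to an orbit $O_1$ lies in degrees at least $-\dim O_1$. So the stratum $O_1\cap S^+$ contributes to $\Deb(\Q)$ only in degrees at least
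\[
\dim O_1-\dim O_L-2\dim(O_1\cap S^+).
\]
Let $\Sigma$ be the closure of a component of $O\cap S^+$ of maximal dimension. The class $\alpha_\Sigma$ is non-zero, since it restricts to a non-zero cycle of top dimension on $O\cap S^+$. By the choice of $O$, its degree is the lowest one occurring in \eqref{inv}.
\end{proof}

Finally, let $G=GL_{l+m}$ and $L=GL_l\times GL_m$, and let $s$ have integral eigenvalues. Commuting pairs in $\fg_1\times\fg_{-1}$ are then modules over a preprojective algebra of type $A$. The pair $(x,y)$ is a generic point of a product of two irreducible components of Lusztig's nilpotent varieties. A generic point of $\E$ is their generic extension in the sense of \cite{AL}.

A simple quotient of a product of two simple modules is a simple submodule of the product in the opposite order. So the conclusion of Theorem \ref{Tquot} is that of \cite[Conjecture 5.1]{LM}. The conclusion of Theorem \ref{Texact} is that of \cite[Conjecture 4.1]{D1}.

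\begin{corollary}\label{C2}
The conjectures of Lapid--M\'{\i}nguez and of Droschl hold for every pair of multisegments whose generic extension satisfies \eqref{clean}.
\end{corollary}

For example, take for both factors the multisegment
\[
[4,7]+[5,6]+[2,5]+[3,4]+[1,3],
\]
which is not rigid \cite[Section 2.5]{LM}. The space $\fu_1/[\fu_0,x]$ has seven coordinates, one for each linked pair of segments. The conditions for $a$ to occur in $\E_+$ are written out in \cite[Section 2.3]{LM}. Here they force the coordinate of the pair $([1,3],[4,7])$ to vanish. They also impose five equations on the other six coordinates, and the line of solutions is generic as $y$ varies.

Hence $\Sigma$ is the hyperplane in $S^+$ given by the equation $(x+a)^6=0$, which is linear in $a$. The equation $X^6=0$ holds on the whole orbit $O$, so \eqref{clean} is satisfied. Both conjectures therefore hold for this pair. The centralizer of $x$ in $\fu_0^-$ has dimension $10$, and the six conditions above give $k=10-6=4$.

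\medskip
\noindent\textit{Remark.} The condition \eqref{clean} enters only through the non-vanishing of one class in the vanishing cycles. Without it, the cycle $\Sigma$ has too small a dimension for our argument. We do not know whether, for abelian $\fu$, the variety $O\cap S^+$ always contains a larger cycle which can take its place. A positive answer would prove both conjectures in full.

\end{document}
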